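\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Rigidity of Critical Golden Circles of Twist Maps,\\
and Exact Relations between Their H\"older Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Olvera and Petrov measured the H\"older exponents $\kappa$ of the critical golden circle $r=R(\theta)$ of several twist maps, of the conjugacy $h$ to the rotation, of its inverse, and of the conjugacy $H$ between two such circles. They conjectured that these exponents are universal. We study standard-like maps whose circles are attracted, under renormalization, to a critical fixed point with scaling factors $\alpha,\beta$. We prove that $\kappa(R)$, $\kappa(h)$ and $\kappa(h^{-1})$ depend only on the fixed point, that the invariant measure is singular, and that
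\[
\kappa(R)=\eta\,\kappa(h^{-1})-1\in(1,2),\qquad
\eta=\frac{\log|\alpha\beta|}{\log(1/\sigma)},\qquad \sigma=\frac{\sqrt5-1}{2}.
\]
The conjugacy $H$ between two circles attracted to the same fixed point is a diffeomorphism with H\"older derivative. If the rate of attraction is at most $\sigma$ and $H$ is not a rotation, then $\kappa(H)=\kappa(R)$. The inequality $\kappa(H)\le\kappa(R)$ requires no assumption on renormalization and holds for every irrational rotation number.
\end{abstract}

\noindent{\bf
At breakup, the golden invariant circle of a twist map is self-similar near one distinguished point. H\"older exponents, however, are decided by the worst points of the circle, which may lie elsewhere. We use the twist and the preservation of area to carry information from the distinguished point to all the others. At a given scale the circle is covered by thin boxes of equal area. The shortest box determines the regularity of the inverse conjugacy. It is also the tallest box, so it determines the regularity of the circle as well. This ties together exponents that have been measured separately.
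}

\section{Introduction}

Shenker and Kadanoff \cite{SK} discovered that the critical golden circle of the standard map obeys scaling laws. MacKay \cite{M83,M93} explained them by a fixed point of a renormalization operator. Olvera and Petrov \cite{OP} then measured the global regularity of the circle and of the functions attached to it. For six maps they found $\kappa(h)\approx0.72$, $\kappa(h^{-1})\approx0.92$, values of $\kappa(R)$ between $1.79$ and $1.86$, and $\kappa(H)=1.80\pm0.15$. Their Conjectures 2.3--2.6 assert that these numbers are universal and that $H$ is more regular than $h$ and $h^{-1}$. They proposed proving the conjectures from properties of the fixed point.

The closest rigorous work is that of Stirnemann \cite{S}. He showed that a map attracted to a fixed point satisfying certain topological conditions has a transitive golden circle. Granting the critical fixed point, he obtained a H\"older conjugacy that fails to be differentiable on a dense set. Koch \cite{K08} constructed golden tori with non-differentiable conjugacy on the stable manifold of a Hamiltonian fixed point. Arioli and Koch \cite{AK} proved that MacKay's critical fixed point exists and has twist, and Koch \cite{K16} proved hyperbolicity for an extension of the third iterate of the operator. For period doubling of area-preserving maps, Gaidashev, Johnson and Martens \cite{GJM} proved that the invariant Cantor sets are smoothly conjugate.

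General theory gives little about the curve itself. Arnaud \cite{A} showed that it is $C^1$ when $h$ is bi-Lipschitz, which fails at criticality. Wang \cite{W} constructed a $C^\infty$ twist map with an irrational invariant circle that is not $C^1$. We know of no earlier proof, even under renormalization hypotheses, that the critical golden circle is $C^1$ or that two such circles are differentiably conjugate.

Here we prove both facts for circles attracted to a critical fixed point, together with the universality of $\kappa(R)$, $\kappa(h)$ and $\kappa(h^{-1})$. We also obtain two identities that were not conjectured in \cite{OP}: one expresses $\kappa(R)$ through $\kappa(h^{-1})$, and the other is $\kappa(H)=\kappa(R)$. The second needs a bound on the rate of attraction. As in \cite{S}, attraction to the fixed point is a hypothesis, and for the standard map it rests on numerical evidence. Our upper bound on $\kappa(H)$ is unconditional.

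Sec.~\ref{sec:statements} contains the definitions and the statements. In Sec.~\ref{sec:method} we study the geometry of the rescaled circles, and in Sec.~\ref{sec:proofs} we prove the theorems. Sec.~\ref{sec:discussion} compares them with published numerical values and lists what remains open.

\section{Critical invariant circles and their exponents}\label{sec:statements}

\subsection{Twist maps and the functions attached to a circle}

We work with lifts to the plane of the standard-like maps
\begin{equation}\label{F}
F(\theta,r)=\bigl(\theta+r+V(\theta),\ r+V(\theta)\bigr),
\end{equation}
where $V$ is $C^\infty$ and $1$-periodic. The coupling constant is included in $V$. By Birkhoff's theorem \cite{H}, a homotopically non-trivial invariant circle $\Gamma$ is the graph of a Lipschitz function $R$. The \emph{advance map} $g(\theta)=\pi_1F(\theta,R(\theta))$ satisfies the classical identities \cite{H}
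\begin{equation}\label{g}
g=\Id+R+V,\qquad g^{-1}=\Id-R,\qquad g+g^{-1}=2\,\Id+V .
\end{equation}
In particular $g$ is bi-Lipschitz.

All circles in this paper are \emph{minimal}. This means that there are an irrational $\rho$ and an increasing homeomorphism $h$ with
\[
h(t+1)=h(t)+1,\qquad g(h(t))=h(t+\rho).
\]
The hull map is $\Psi=(h,R\circ h)$. The invariant measure $\mu$ of $g$ has distribution function $h^{-1}$. For two circles with the same $\rho$, the \emph{big conjugacy} is $H=h^{(1)}\circ(h^{(2)})^{-1}$. It satisfies $H\circ g_2=g_1\circ H$.

We write $C^r$ for the H\"older class when $r$ is not an integer, and put $\kappa(f)=\sup\{r\ge0: f\in C^r\}$. By \eqref{g}, $\kappa(g)=\kappa(R)\ge1$.

\begin{lem}\label{local}
If $r\ge1$ and $R$ is $C^r$ on some open interval $I$, then $R\in C^r$.
\end{lem}

\begin{proof}
On $I$ the map $g$ is $C^r$ and $g'\ne0$. Hence $R=\Id-g^{-1}$ is $C^r$ on $g(I)$. Finitely many forward images of $I$ cover the circle.
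\end{proof}

\subsection{Attraction to a fixed point}

Let $\rho=\sigma=(\sqrt5-1)/2$, and let $Q_n$ be the Fibonacci numbers, with $Q_0=0$, $Q_1=1$. Put
\[
F_n=F^{Q_n}-(Q_{n-1},0),\qquad \varepsilon_n=Q_n\sigma-Q_{n-1}=-(-\sigma)^n .
\]
Then $F_n\Psi(t)=\Psi(t+\varepsilon_n)$. A \emph{chart} at the base point $\Psi(0)$ is a map
\[
\Phi(x,y)=\bigl(\chi(x),\ \psi(x)+c_0\,y/\chi'(x)\bigr),\qquad \Phi(0,0)=\Psi(0),
\]
where $\chi,\psi$ are smooth near $0$, $\chi'\ne0$ and $c_0\ne0$. Given $\Lambda=\operatorname{diag}(\alpha^{-1},\beta^{-1})$ with $|\alpha|,|\beta|>1$, define the rescaled maps and hull maps
\[
U_n=\Lambda^{-n}\Phi^{-1}F_n\Phi\Lambda^n,\qquad
\Psi_n(s)=\Lambda^{-n}\Phi^{-1}\Psi(\varepsilon_ns),\qquad h_n=\pi_1\Psi_n .
\]
The maps $U_n$ preserve area, and
\begin{equation}\label{rel}
\Psi_n(s+1)=U_n\Psi_n(s),\qquad \Psi_n(-\sigma s)=\Lambda\Psi_{n+1}(s).
\end{equation}

\begin{defi}\label{attr}
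Let $U$ be a $C^3$ map on an open neighborhood $\mathcal D$ of a compact set $\mathcal C\subset\bbR^2$. A golden circle is \emph{attracted to the fixed point $(U,\Lambda)$ at rate $\vartheta\in(0,1)$} if, for some base point and chart and all large $n$:
\begin{itemize}
\item[(A1)] $U_n$ is defined on $\mathcal D$, and $\|U_n-U\|_{C^3(\mathcal D)}\le C\vartheta^n$;
\item[(A2)] $\Psi_n([-4,4])\subset\mathcal C$, and $h_n$ is H\"older on $[-4,4]$ with some exponent and constant independent of $n$;
\item[(A3)] $\partial_y\pi_1U\ne0$ on $\mathcal C$, and $\pi_1U(0,0)\ne0$.
\end{itemize}
Define $J$ and $\eta$ by $J=|\alpha\beta|^{-1}=\sigma^\eta$. The fixed point is \emph{critical} if $\eta>3$.
\end{defi}

\begin{rem}
For $V=0$ one has $\alpha=-\sigma^{-1}$, $\beta=-\sigma^{-2}$ and $\eta=3$. MacKay's critical fixed point has $\alpha\approx-1.414836$ and $\beta\approx-3.066888$ \cite{M93,AK}, so $\eta\approx3.04996$. Condition (A3) says that $U$ has twist and moves the origin horizontally. Nothing is assumed about the smoothness of $R$, or about the relative strength of the contractions along and across the circle.
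\end{rem}

\begin{rem}\label{schwarz}
The H\"older bound in (A2) is a scale-by-scale form of the H\"older continuity obtained in \cite{S}. For analytic maps it follows from a domain inclusion; see Remark~\ref{domain}.
\end{rem}

\subsection{Statement of the results}

Put $f_0=\Lambda$ and $f_1=U\circ\Lambda$. For a word $w=a_1\dots a_k$ in the letters $0,1$, let $|w|=k$ and $f_w=f_{a_1}\circ\dots\circ f_{a_k}$. Define
\begin{equation}\label{mM}
\lambda_w=|\partial_x\pi_1f_w(0,0)|,\qquad
m=\lim_{k\to\infty}\ \min_{|w|=k}\lambda_w^{1/k},\qquad
M=\lim_{k\to\infty}\ \max_{|w|=k}\lambda_w^{1/k}.
\end{equation}
These quantities involve only the fixed point.

\begin{theo}\label{T1}
Let a golden circle be attracted to a critical fixed point. Then the limits \eqref{mM} exist, $0<m<\sigma<M<1$, and the following hold.
\begin{itemize}
\item[(i)] $\displaystyle\kappa(h)=\frac{\log M}{\log\sigma}$ and $\displaystyle\kappa(h^{-1})=\frac{\log\sigma}{\log m}$. Moreover $\displaystyle\frac2\eta<\kappa(h^{-1})\le\frac2{\eta-1}$.
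\item[(ii)] The circle and the advance map satisfy
\begin{equation}\label{law}
\kappa(R)=\kappa(g)=\eta\,\kappa(h^{-1})-1 .
\end{equation}
Hence $1<\kappa(R)\le(\eta+1)/(\eta-1)<2$. The exponent of $R$ is the same on every interval.
\item[(iii)] At no point does $h$ have a finite non-zero derivative. The measure $\mu$ is singular.
\item[(iv)] The ratio of $\sum_{0\le j<Q_N}|h(j\sigma+\varepsilon_N)-h(j\sigma)|^{-2}$ to $|\alpha\beta|^N$ stays between two positive constants.
\end{itemize}
Each of $h,h^{-1},R,g$ belongs to the H\"older class given by its exponent.
\end{theo}

The next theorem does not involve renormalization.

\begin{theo}\label{T2}
Let two maps of the form \eqref{F} have minimal invariant circles with the same irrational rotation number, and let $H$ be any big conjugacy. Suppose that $H$ is not a rotation; this is automatic unless $V_1$ is a translate of $V_2$. If $H\in C^r$ with $r\ge1$, then $R_1,R_2\in C^r$. In particular
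\[
\kappa(H)\le\min\{\kappa(R_1),\kappa(R_2)\}.
\]
\end{theo}

\begin{theo}\label{T3}
Let two golden circles be attracted to the same critical fixed point at rate $\vartheta$, and let $H$ be the big conjugacy that matches their base points. Then $H$ is a $C^1$ diffeomorphism and
\[
\kappa(H)\ge\min\Bigl\{\kappa(R),\ 1+\frac{\log\vartheta}{\log m}\Bigr\}>1 .
\]
If $\vartheta\le\sigma$ and $H$ is not a rotation, then $\kappa(H)=\kappa(R)$.
\end{theo}

On the class of circles attracted to one critical fixed point, these theorems give Conjectures 2.3, 2.4 and 2.6 of \cite{OP}. When $\vartheta\le\sigma$ they also give the part of Conjecture 2.5 that concerns $H$, apart from the trivial case of rotations. The other part of that conjecture is discussed in Remark~\ref{G}.

\section{Description of the method}\label{sec:method}

Throughout this section the circle satisfies Definition~\ref{attr}. All levels $n$ are at least some $n_0$, which we increase finitely many times. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of levels, words and points, and $A\asymp B$ if $A\lesssim B\lesssim A$. The constants $\nu\in(0,1)$ and $\xi>0$ may change from line to line.

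The curve $\Psi_n$ is the graph of a Lipschitz function $R_n$. Put $g_n(x)=\pi_1U_n(x,R_n(x))$, so that $g_n(h_n(s))=h_n(s+1)$. By \eqref{g}, the points where $R$ is differentiable form a $g$-invariant set, which has full Lebesgue measure. We call them, and the corresponding points in the charts, \emph{regular}.

\subsection{Consequences of the twist}

The first lemma combines Birkhoff's Lipschitz estimate with the usual formula for the twist of an iterate.

\begin{lem}\label{twist}
Let $|s|\le3$, $x=h_n(s)$ and $\theta=h(\varepsilon_ns)$. If this point is regular, then
\begin{equation}\label{tw}
|R_n'(x)|\lesssim1,\qquad g_n'(x)\asymp Dg^{Q_n}(\theta)\asymp1,\qquad
\sum_{0\le j<Q_n}Dg^j(\theta)^{-2}\asymp|\beta/\alpha|^n .
\end{equation}
\end{lem}

\begin{proof}
Write $DU_n(\Psi_n(s))=(u_{ij}(s))$ and $p(s)=R_n'(h_n(s))$. Applying this matrix and its inverse to tangent vectors of the curve gives
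\[
u_{11}(s)+u_{12}(s)p(s)=g_n'(x)>0,\qquad
u_{22}(s)-u_{12}(s)p(s+1)=1/g_n'(x)>0 .
\]
On $[-4,4]$ the entries are bounded, and $u_{12}$ has constant sign and is bounded away from $0$. For $s\in[-3,4]$, the first inequality at $s$ and the second at $s-1$ bound $p(s)$ from opposite sides. The two equalities then bound $g_n'$ and $1/g_n'$ for $|s|\le3$. The chart changes this derivative only by a bounded factor.

In the frame $(1,R')$, $(0,1)$ the matrix of $DF$ is
$\left(\begin{smallmatrix}g'&1\\0&1/g'\end{smallmatrix}\right)$. Multiplying these matrices gives
\[
\partial_r\pi_1F^q(\theta,R(\theta))=Dg^q(\theta)\sum_{0\le j<q}\frac1{Dg^j(\theta)\,Dg^{j+1}(\theta)} .
\]
The chart preserves vertical lines. So for $q=Q_n$ the left side is comparable to $|\beta/\alpha|^n|u_{12}(s)|$. Since $g'\asymp1$, the last estimate follows.
\end{proof}

\subsection{Presentation maps}

As in \cite{S,GJM}, we describe the invariant set by compositions of rescalings and renormalized maps. Let
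\[
K=[-1,\sigma^{-1}],\qquad \tau_a(s)=a-\sigma s\quad(a=0,1),
\]
and let $\tau_w$ denote the composition along a word. The intervals $\tau_0K=[-1,\sigma]$ and $\tau_1K=[0,\sigma^{-1}]$ have union $K$ and overlap in $[0,\sigma]$. Thus a subinterval of $K$ of length at most $\sigma$ lies in one of them. Repeating this observation gives:
\begin{itemize}
\item[(C1)] An interval $I\subset K$ with $|I|\le\sigma^k$ lies in some $\tau_wK$ with $|w|=k$.
\item[(C2)] Every non-degenerate interval $I\subset K$ equals $\tau_wI'$ for some word $w$ and some $I'\subset K$ with $|I'|\ge\sigma$. In that case $|I|\asymp\sigma^{|w|}$.
\end{itemize}

Put $f_{n,0}=\Lambda$ and $f_{n,1}=U_n\circ\Lambda$. Both maps have Jacobian of modulus $J$, and \eqref{rel} gives $\Psi_n\circ\tau_a=f_{n,a}\circ\Psi_{n+1}$. When a word $w$ leads from level $N=n+|w|$ to level $n$, we write $w=a_n\dots a_{N-1}$ and
\[
f_{n,w}=f_{n,a_n}\circ\dots\circ f_{N-1,a_{N-1}},\qquad
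\varphi_{n,w}=h_n\circ\tau_w\circ h_N^{-1}\quad\text{on }h_N(K).
\]
The \emph{orbit} of $s\in K$ along $w$ is given by $s_N=s$ and $s_l=\tau_{a_l}(s_{l+1})$. Since $\varphi_{n,0}(x)=x/\alpha$ and $\varphi_{n,1}(x)=g_n(x/\alpha)$, we have $|\varphi_{n,a}'|\asymp1$.

The contraction of $f_{n,w}$ across the curve is $J^{|w|}/|\varphi_{n,w}'|$. The key estimate says that it is exponentially stronger than the contraction along the curve, for every word.

\begin{lem}\label{dom}
At regular points, $J^{|w|}|\varphi_{n,w}'|^{-2}\lesssim\nu^{|w|}$.
\end{lem}

\begin{proof}
Let $\theta=h(\varepsilon_Ns)$ be regular, with $s\in K$. For $j\in\bbZ$ and $n\le l\le N$ put
\[
b_j=Dg^j(\theta)^{-2},\qquad i_l=\sum_{l\le k<N}a_kQ_k,\qquad E_l=|\beta/\alpha|^l\,b_{i_l}.
\]
Then $g^{i_l}(\theta)\equiv h(\varepsilon_ls_l)$ modulo $1$, and $|\varphi_{n,w}'(h_N(s))|\asymp|\alpha|^{n-N}Dg^{i_n}(\theta)$. Hence the quantity to be estimated is comparable to $E_n/E_N$.

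For $q\in\{-2,-1,0,1\}$ we have $|s_l+q|\le3$. By \eqref{tw},
\begin{equation}\label{blocks}
\sum_{i_l+qQ_l\le j<i_l+(q+1)Q_l}b_j\asymp E_l .
\end{equation}
Let $B_l$ be the block of indices with $q=-2$. Note that $0\le i_n-i_l\le\sum_{k<l}Q_k<2Q_l$. So every $j\in B_l$ satisfies $Q_l<i_n-j<4Q_l$. Therefore each integer belongs to a bounded number of the blocks $B_l$. All these blocks lie in $[-2Q_N,2Q_N)$, which is the union of the four blocks \eqref{blocks} of level $N$. It follows that $\sum_{l=n}^NE_l\le CE_N$.

The same argument can be started at any level $k\in[n,N]$, from the point $g^{i_k}(\theta)$. This only multiplies $E_n,\dots,E_k$ by a common factor. Thus $S_k=\sum_{l=n}^kE_l$ satisfies $S_k\le CE_k$, that is, $S_{k-1}\le(1-1/C)S_k$. We conclude that $E_n=S_n\le C(1-1/C)^{N-n}E_N$.
\end{proof}

\begin{rem}\label{domain}
Here is the criterion mentioned in Remark~\ref{schwarz}. Let $\Omega\subset\mathbb C^2$ be a bounded domain containing $0$. Suppose that the $U_n$ extend holomorphically to $\Lambda\Omega$, are given by their defining formula at its real points, and converge to $U$ uniformly there. Suppose also that $\Lambda\Omega$ and $U(\Lambda\Omega)$ are relatively compact in $\Omega$. For large $n$ the $f_{n,a}$ then map $\Omega$ into a fixed compact subset, so they contract the Carath\'eodory metric uniformly \cite{EH}. Now $\Psi_n(\tau_w(0))=f_{n,w}(0)$, and the points $\tau_w(0)$ are dense in $K$. Hence $\operatorname{diam}\Psi_n(\tau_wK)\lesssim\nu^{|w|}$. By (C1) the $\Psi_n$ are uniformly H\"older on $K$, and by \eqref{rel} on $[-4,4]$.
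\end{rem}

\subsection{Differentiability and bounded distortion}

Consider the orbits $s_l,s_l'$ of two regular points along $w$. Put $x_l=h_l(s_l)$, $x_l'=h_l(s_l')$, and
\[
\delta_l=|x_l-x_l'|,\qquad \Delta_l=|R_l'(x_l)-R_l'(x_l')|,\qquad
\omega_l=\frac{J}{|\varphi_{l,a_l}'(x_{l+1})\,\varphi_{l,a_l}'(x_{l+1}')|}.
\]
The number $\Delta_l$ is the modulus of the determinant of the two tangent vectors $(1,R_l')$. The derivative of $f_{l,a_l}$ sends $(1,R_{l+1}')$ to $\varphi_{l,a_l}'\cdot(1,R_l')$. Its values at the two points differ by $O(\delta_{l+1})$, and its determinant has modulus $J$. Since $\delta_{l+1}\asymp\delta_l$, taking determinants gives
\begin{equation}\label{slope}
|\Delta_l-\omega_l\Delta_{l+1}|\lesssim\delta_l .
\end{equation}
Write $P_{k,l}=\omega_k\cdots\omega_{l-1}$. Iterating \eqref{slope} in each of the two directions yields
\begin{align}
\Delta_n&\lesssim P_{n,N}\,\Delta_N+\sum_{n\le l<N}P_{n,l}\,\delta_l,\label{fwd}\\
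\Delta_N&\lesssim P_{n,N}^{-1}\,\Delta_n+\sum_{n\le l<N}P_{l,N}^{-1}\,\delta_l.\label{bwd}
\end{align}

\begin{lem}\label{dist}
The function $R$ is $C^1$. The curves $W_n=(\Psi_n,R_n'\circ h_n):K\to\bbR^3$ are uniformly H\"older, and
\begin{equation}\label{bd}
\Bigl|\log\frac{\varphi_{n,w}'(h_N(s))}{\varphi_{n,w}'(h_N(s'))}\Bigr|\lesssim|s-s'|^\xi\qquad(s,s'\in K).
\end{equation}
If $I\subset K$ is an interval with $|I|\ge\sigma$, then for every $x\in h_N(K)$
\begin{equation}\label{len}
|h_n(\tau_wI)|\asymp|\varphi_{n,w}'(x)|\lesssim\nu^{|w|}.
\end{equation}
\end{lem}

\begin{proof}
Lemma~\ref{dom} gives $P_{n,l}\lesssim\nu^{l-n}$. Condition (A2) gives $\delta_l\lesssim\nu^{N-l}$, and Lemma~\ref{twist} gives $\Delta_N\lesssim1$. So \eqref{fwd} yields $\Delta_n\lesssim\nu^{|w|}$, with a larger $\nu<1$. By (C1), $R_n'\circ h_n$ is uniformly H\"older on the regular points of $K$. The Lipschitz function $R_n$ therefore has a derivative that agrees almost everywhere with a continuous function. Hence $R_n$ is $C^1$ on $h_n(K)$, and $R$ is $C^1$ by Lemma~\ref{local}. All points are now regular.

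Define $L_{l,a}(z,p)=\log|\pi_1Df_{l,a}(z)(1,p)|$. Then
\begin{equation}\label{cocycle}
\log|\varphi_{n,w}'(h_N(s))|=\sum_{n\le l<N}L_{l,a_l}\bigl(W_{l+1}(s_{l+1})\bigr).
\end{equation}
The terms are uniformly H\"older in $s_{l+1}$, and $|s_l-s_l'|=\sigma^{N-l}|s-s'|$. This proves \eqref{bd}.

By (A3), $|h_N(K)|\ge|h_N(1)-h_N(0)|=|\pi_1U_N(0,0)|\gtrsim1$. An interval $I\subset K$ with $|I|\ge\sigma$ contains some $\tau_vK$ with $|v|=5$, so $|h_N(I)|\asymp1$. Now \eqref{len} follows from \eqref{bd} and (A2).
\end{proof}

\subsection{Convergence of the rescaled circles}

Let $\hat f_{n,a}(z,p)$ be the pair consisting of $f_{n,a}(z)$ and the slope of $Df_{n,a}(z)(1,p)$. Then $W_n\circ\tau_a=\hat f_{n,a}\circ W_{n+1}$. The maps $\hat f_{n,a}$ and $L_{n,a}$ have uniformly bounded $C^2$ norms on neighborhoods of $W_{n+1}(K)$ of a fixed radius.

Along the curves use the frame $(0,0,1)$, $(1,p,0)$, $(0,1,0)$. In this frame $D\hat f_{n,a}$ is triangular with bounded entries. Its diagonal entries have moduli $J/|\varphi_{n,a}'|^2$, $|\varphi_{n,a}'|$ and $J/|\varphi_{n,a}'|$. Each term in an entry of a product of such matrices contains at most two off-diagonal factors. So for a non-empty word
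\begin{equation}\label{jet}
\|D\hat f_{n,w}(W_N(s))\|\lesssim|w|^2\max_{w=w_1w_2w_3}\ \frac{J^{|w_1|}}{\ell_1^2}\cdot\ell_2\cdot\frac{J^{|w_3|}}{\ell_3},
\end{equation}
where $\ell_i$ is the value of $|\varphi'|$ for the subword $w_i$ along the orbit. By Lemma~\ref{dom} and \eqref{len}, the right side tends to $0$ exponentially in $|w|$.

\begin{lem}\label{conv}
There is a curve $W_*=(\Psi_*,p_*)$ on $K$, depending only on $(U,\Lambda)$, such that $\|W_n-W_*\|_\infty\lesssim\vartheta^n$. Moreover
\begin{equation}\label{quasi}
|\varphi_{n,w}'|\asymp\lambda_w,\qquad \lambda_{uv}\asymp\lambda_u\lambda_v,\qquad
\min_{|w|=k}\lambda_w\asymp m^k,\qquad \max_{|w|=k}\lambda_w\asymp M^k,
\end{equation}
and $0<m\le M<1$.
\end{lem}

\begin{proof}
Lemma~\ref{dom} for $w=0\dots0$ gives $|\alpha|<|\beta|$. The numbers $R_n'(0)$ are bounded and satisfy $R_n'(0)=(\alpha/\beta)R_{n+1}'(0)$, so they vanish. Thus $W_n(0)=0$ for all $n$.

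By \eqref{jet}, fix $k$ and $r_0>0$ such that $\|D\hat f_{n,w}\|\le\frac12$ within distance $r_0$ of $W_{n+k}(K)$ whenever $|w|=k$. For small $r_0$ and large $n$, the map $\hat f_{n+1,w}$ is also defined there, and differs from $\hat f_{n,w}$ by at most $C_1\vartheta^n$. Take $n_0$ with $2C_1\vartheta^{n_0}<r_0$. Suppose that at a point $s\in K$
\[
|W_n(s)-W_{n+1}(s)|\le2C_1\vartheta^n\qquad\text{for all }n\ge n_0 .
\]
Then at $\tau_w(s)$, for $|w|=k$, the difference is at most $C_1\vartheta^{n+k}+C_1\vartheta^n$, so the same bound holds there. It holds at $s=0$, hence on a dense set, hence on $K$. This proves convergence at the stated rate.

The limit satisfies $W_*(\tau_w(0))=\hat f_w(0)$, so it depends only on $(U,\Lambda)$. Take $s=0$ in \eqref{cocycle}. The term of level $l$ differs by $O(\vartheta^l)$ from the corresponding term for $U$ and $W_*$, and the latter terms add up to $\log\lambda_w$. With \eqref{bd} this gives the first estimate in \eqref{quasi}. The chain rule gives the second.

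Consequently the logarithms of the minimum and of the maximum are additive in $k$ up to a bounded error. Such a sequence stays within a bounded distance of a linear one, which gives the last two estimates. Finally $m>0$ because $|\varphi_{n,a}'|\asymp1$, and $M<1$ by \eqref{len}.
\end{proof}

Put $h_*=\pi_1\Psi_*$. By \eqref{len} and \eqref{quasi}, for $n\ge n_0$ and also for $n=*$,
\begin{equation}\label{size}
|h_n(\tau_wI)|\asymp\lambda_w\qquad(I\subset K,\ |I|\ge\sigma).
\end{equation}
In particular $h_*$ is strictly monotone. The curve $\Psi_*$ is the graph of a $C^1$ function $R_*$, and $R_*'\circ h_*=p_*$.

\section{Proofs of the results}\label{sec:proofs}

\subsection{The conjugacy and its inverse}\label{sec:h}

We begin with Theorem~\ref{T1}(iv). By the greedy algorithm, every $j$ with $0\le j<Q_N$ can be written as
\[
j=j_0+\sum_{n_0\le l<N}a_lQ_l,\qquad a_l\in\{0,1\},\quad 0\le j_0<Q_{n_0}.
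\]
On $h(\varepsilon_NK)$ the map $g^j$ is $\varphi_{n_0,w}$, read in the charts, followed by $g^{j_0}$. For $\theta$ in this arc we obtain
\[
|\alpha|^{-N}Dg^j(\theta)\asymp\lambda_w\asymp|h(j\sigma+\varepsilon_N)-h(j\sigma)| .
\]
Inserting this in \eqref{tw} proves (iv).

The sum in (iv) has $Q_N\asymp\sigma^{-N}$ terms, each $\lesssim m^{-2N}$. Hence $J/m^2\ge\sigma$. Lemma~\ref{dom} gives $J/m^2<1$. Since $\eta>3$, we get $m\le\sigma^{(\eta-1)/2}<\sigma$. Define $\gamma$ by $J=m^{2+\gamma}$. Then
\begin{equation}\label{gamma}
m<\sigma\le m^\gamma<1,\qquad 0<\gamma<1,\qquad \gamma=\eta\,\frac{\log\sigma}{\log m}-2 .
\end{equation}

\begin{lem}\label{noder}
Neither $h_{n_0}$ nor $h_*$ has a finite non-zero derivative at a point of $K$.
\end{lem}

\begin{proof}
Suppose $h_n$ has one at $s$, where $n=n_0$ or $n=*$. Fix a word $v$, and take arbitrarily long words $w$ with $s\in\tau_wK$. The ratio $|h_n(\tau_{wv}K)|/|h_n(\tau_wK)|$ tends to $\sigma^{|v|}$. By \eqref{size} and \eqref{quasi} it is comparable to $\lambda_v$, with constants independent of $v$. So $\lambda_v\asymp\sigma^{|v|}$ and $m=\sigma$, contrary to \eqref{gamma}.
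\end{proof}

Since $g$ is a $C^1$ diffeomorphism, a finite non-zero derivative of $h$ at one point would give one along a dense orbit. This contradicts the lemma. The monotone function $h^{-1}$ has a finite derivative almost everywhere, and this derivative must therefore vanish. This proves (iii). It also shows that $h$ is not Lipschitz.

By (C2) and \eqref{size}, an interval $I\subset K$ with $|I|\asymp\sigma^k$ satisfies
\[
m^k\lesssim|h_{n_0}(I)|\lesssim M^k,
\]
and both bounds are attained up to constants. A bounded number of rotations by $\sigma$ moves any sufficiently short interval into $\varepsilon_{n_0}K$ modulo $1$. As $g$ is bi-Lipschitz, the same bounds hold for $h$ on the whole circle. Since $h$ is not Lipschitz, $M>\sigma$. This gives the two exponents in (i), and shows that they are attained. The bounds on $\kappa(h^{-1})$ restate $\sigma\le J/m^2<1$.

\subsection{The circle}

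By \eqref{gamma}, formula \eqref{law} says that $\kappa(R)=1+\gamma$. The next two lemmas, with Lemma~\ref{local}, complete the proof of Theorem~\ref{T1}.

\begin{lem}\label{lower}
The functions $R_n'$ are uniformly $\gamma$-H\"older on $h_n(K)$. Hence $R\in C^{1+\gamma}$.
\end{lem}

\begin{proof}
For every word $v$,
\begin{equation}\label{bunch}
J^{|v|}\lambda_v^{-2}\lesssim\lambda_v^\gamma,
\end{equation}
because $\lambda_v^{2+\gamma}\gtrsim m^{(2+\gamma)|v|}=J^{|v|}$. Take two points at level $n$, and apply (C2) to the interval between their parameters. This gives a word $w$ and two orbits along it with $\delta_N\asymp1$. For the prefix $v=a_n\dots a_{l-1}$ we have $\lambda_v\asymp\delta_n/\delta_l$. So \eqref{bunch} gives $P_{n,l}\lesssim(\delta_n/\delta_l)^\gamma$. Also $\delta_l\lesssim M^{N-l}$ and $\Delta_N\lesssim\delta_N$. By \eqref{fwd},
\[
\Delta_n\lesssim\delta_n^\gamma\sum_{n\le l\le N}\delta_l^{1-\gamma}\lesssim\delta_n^\gamma .\qedhere
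\]
\end{proof}

For the converse we show that any extra regularity forces the limit curve to be much smoother. Alternatives of this kind are familiar for invariant graphs of skew products \cite{KMY}. To exclude the smooth case we use the following theorem of Katznelson and Ornstein \cite{KO}. \emph{Let $T$ be an orientation-preserving circle diffeomorphism whose rotation number is irrational with bounded partial quotients. If $DT$ is absolutely continuous and $D\log DT\in L^p$ for some $p>1$, then the conjugacy of $T$ to the rotation is absolutely continuous.}

\begin{lem}\label{upper}
If $\gamma<\zeta<1$, then $R\notin C^{1+\zeta}$.
\end{lem}

\begin{proof}
Suppose $R\in C^{1+\zeta}$. Let $w$ minimize $\lambda_w$ among the words of length $k$. If $w=uv$, then $\lambda_u\lambda_v\asymp m^k$ and $\lambda_u\gtrsim m^{|u|}$. So every suffix $v$ satisfies $\lambda_v\asymp m^{|v|}$.

Take $n=n_0$ and $N=n_0+k$, and follow any $s,s'\in K$ along $w$. Then
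\[
P_{l,N}\asymp m^{\gamma(N-l)},\qquad \delta_l\asymp m^{N-l}\delta_N,\qquad \Delta_{n_0}\lesssim m^{\zeta k}.
\]
By \eqref{bwd},
\[
\Delta_N\lesssim m^{(\zeta-\gamma)k}+\delta_N\sum_{j\ge1}m^{(1-\gamma)j}.
\]
Letting $k\to\infty$ gives $|p_*(s)-p_*(s')|\lesssim|h_*(s)-h_*(s')|$. Thus $R_*$ is $C^{1,1}$, meaning that its derivative is Lipschitz.

We now build a circle map from the limit curve. For $|s|\le4$ we have $-\sigma^3s\in K$ and $\Psi_n(s)=\Lambda^{-3}\Psi_{n-3}(-\sigma^3s)$. So $\Psi_n$ converges on $[-4,4]$. The limit satisfies $\Psi_*(-\sigma s)=\Lambda\Psi_*(s)$, and is still the graph of a $C^{1,1}$ function $R_*$. Put
\[
g_*(x)=\pi_1U(x,R_*(x)),\qquad \tilde g_*(x)=\alpha^{-1}g_*(\alpha x).
\]
By \eqref{rel},
\[
g_*(h_*(s))=h_*(s+1)\quad(|s|\le3),\qquad
\tilde g_*(h_*(s))=h_*(s-\sigma)\quad(|s|\le3\sigma).
\]
On these ranges both maps are $C^{1,1}$ diffeomorphisms, by Lemma~\ref{twist}.

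Choose a smooth diffeomorphism $X:h_*([0,1])\to[0,1]$ with $X(0)=0$ and $X'(g_*(0))\,g_*'(0)=X'(0)$. Extend it to $h_*([-3,3])$ by $X\circ g_*=X+1$. The extension is a $C^{1,1}$ diffeomorphism. The increasing map $\tilde h=X\circ h_*$ commutes with the unit translation, so it defines a circle homeomorphism.

The map $T(x)=\tilde h(\tilde h^{-1}(x)-\sigma)$ equals $X\circ\tilde g_*\circ X^{-1}$ on $[-1,1]$. It is therefore a $C^{1,1}$ circle diffeomorphism with rotation number $-\sigma$. By the theorem of Katznelson and Ornstein, $\tilde h$ has a finite positive derivative at some point of $[0,1]$. Then $h_*$ has a finite non-zero derivative there, contrary to Lemma~\ref{noder}.
\end{proof}

\subsection{The big conjugacy -- upper bound}

\begin{proof}[Proof of Theorem~\ref{T2}]
Evaluate the last identity in \eqref{g} for $g_1$ at $H(\theta)$. This gives
\begin{equation}\label{two}
H(g_2(\theta))+H(g_2^{-1}(\theta))=2H(\theta)+V_1(H(\theta)).
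\end{equation}
If $H$ is a rotation, \eqref{two} says that $V_2=V_1\circ H$. This justifies the remark about translates.

Now let $H\in C^r$, $r\ge1$, not be a rotation. Consider the $C^r$ function of two variables
\[
\mathcal E(\theta,u)=H(u)+H\bigl(2\theta+V_2(\theta)-u\bigr)-2H(\theta)-V_1(H(\theta)).
\]
By \eqref{g} and \eqref{two}, it vanishes on the graph $u=g_2(\theta)$. On this graph
\[
\partial_u\mathcal E=H'(g_2(\theta))-H'(g_2^{-1}(\theta)).
\]
If this were identically zero, the continuous function $H'$ would be invariant under the minimal map $g_2^2$. It would then be constant, and $H$ would be a rotation. So $\partial_u\mathcal E\ne0$ at some point of the graph. By the implicit function theorem $g_2$ is $C^r$ on an interval, and Lemma~\ref{local} gives $R_2\in C^r$.

The zero set of $H'$ is closed and is not the whole circle. It is $g_2$-invariant because $g_1$ and $g_2$ are bi-Lipschitz, so it is empty. Hence $g_1=H\circ g_2\circ H^{-1}$ is $C^r$, and so is $R_1$. The inequality between the exponents follows, since $\kappa(R_i)\ge1$ in any case.
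\end{proof}

\subsection{The big conjugacy -- lower bound}

Assume the hypotheses of Theorem~\ref{T3}, and mark the objects of the two maps by superscripts. On $K$ use the metric $d(s,s')=|h_*(s)-h_*(s')|$, and let $[\,\cdot\,]_\zeta$ be the $\zeta$-H\"older seminorm for this metric. By (C2), \eqref{size} and \eqref{quasi},
\begin{equation}\label{metric}
|h_n^{(i)}(s)-h_n^{(i)}(s')|\asymp d(s,s'),\qquad d(\tau_ws,\tau_ws')\ge c\,\lambda_w\,d(s,s')
\end{equation}
for some $c>0$. Put
\[
e_{n,a}=L_{n,a}^{(1)}\circ W_{n+1}^{(1)}-L_{n,a}^{(2)}\circ W_{n+1}^{(2)} .
\]
The next lemma adapts the contraction argument of the H\"older section theorem \cite{HPS}.

\begin{lem}\label{diff}
If $0<\zeta<\gamma$, then $\|e_{n,a}\|_\infty+[e_{n,a}]_\zeta\lesssim\vartheta^n$.
\end{lem}

\begin{proof}
Let $Z_n=W_n^{(1)}-W_n^{(2)}$. Lemma~\ref{conv} gives $\|Z_n\|_\infty\lesssim\vartheta^n$, and Lemma~\ref{lower} gives $[W_n^{(i)}]_\zeta\lesssim1$.

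By \eqref{bunch} and $\lambda_v\lesssim1$, the $i$-th factor in \eqref{jet} is $\lesssim\lambda_{w_i}^\gamma$. So $\|D\hat f_{n,w}^{(1)}\|\lesssim|w|^2\lambda_w^\gamma$ along the curve. Since $\lambda_w\lesssim M^{|w|}$, we can fix $k$ so that this norm is at most $\frac14(c\lambda_w)^\zeta$ whenever $|w|=k$. For such a word write
\[
Z_n\circ\tau_w=A\,Z_{n+k}+B,
\]
where
\[
A=\int_0^1D\hat f_{n,w}^{(1)}\bigl(W_{n+k}^{(2)}+tZ_{n+k}\bigr)\,dt,\qquad
B=\bigl(\hat f_{n,w}^{(1)}-\hat f_{n,w}^{(2)}\bigr)\circ W_{n+k}^{(2)} .
\]
For large $n$ we have $\|A\|_\infty\le\frac12(c\lambda_w)^\zeta$ and $[A]_\zeta\lesssim1$. By (A1), $[B]_\zeta\lesssim\vartheta^n$. Using \eqref{metric}, the H\"older quotient of $Z_n$ for a pair of points in $\tau_wK$ is at most $\frac12[Z_{n+k}]_\zeta+C\vartheta^n$.

By (C1), a pair that lies in no such interval has $d(s,s')\gtrsim1$, so its quotient is $\lesssim\vartheta^n$. Therefore
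\[
[Z_n]_\zeta\le\tfrac12[Z_{n+k}]_\zeta+C\vartheta^n .
\]
The seminorms are bounded, so iteration gives $[Z_n]_\zeta\lesssim\vartheta^n$.

Finally, split $e_{n,a}$ in the same way, with $L_{n,a}^{(i)}$ in place of $\hat f_{n,w}^{(i)}$. It is a function of bounded H\"older norm times $Z_{n+1}$, plus a function of H\"older norm $O(\vartheta^n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix $n=n_0$. In the charts, $H$ is the map $H_n=h_n^{(1)}\circ(h_n^{(2)})^{-1}$ on $h_n^{(2)}(K)$. It is increasing, and bi-Lipschitz by \eqref{metric}.

Suppose that $H_n$ is differentiable at $h_n^{(2)}(s)$. Choose any letters $a_l$ and points $s_l\in K$, for $l\ge n$, with $s_n=s$ and $s_l=\tau_{a_l}(s_{l+1})$. We claim that
\begin{equation}\label{series}
\log H_n'\bigl(h_n^{(2)}(s)\bigr)=\sum_{l\ge n}e_{l,a_l}(s_{l+1}).
\end{equation}
Fix $j$. Let $w=a_n\dots a_{N-1}$ and $I_N=\tau_{a_N\dots a_{N+j-1}}K$, so that $s_N\in I_N$. By \eqref{bd} and \eqref{cocycle},
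\[
\log\frac{|h_n^{(1)}(\tau_wI_N)|}{|h_n^{(2)}(\tau_wI_N)|}
=\log\frac{|h_N^{(1)}(I_N)|}{|h_N^{(2)}(I_N)|}+\sum_{n\le l<N}e_{l,a_l}(s_{l+1})+O(\sigma^{\xi j}).
\]
As $N\to\infty$, the left side tends to the left side of \eqref{series}. The first term on the right tends to $0$, because $I_N$ takes finitely many values and both $h_N^{(i)}$ tend to $h_*$. Letting $j\to\infty$ proves the claim.

Now let $0<\zeta<\min\{\gamma,\log\vartheta/\log m\}$, so that $\vartheta m^{-\zeta}<1$. Take two parameters $s,s'$ as above. By (C2) their codings can be chosen to agree up to a level $N$ with $d(s_N,s_N')\asymp1$. For $l\le N$, \eqref{metric} gives $d(s_l,s_l')\lesssim m^{n-l}d(s,s')$. By Lemma~\ref{diff}, the two series \eqref{series} differ by at most a constant times
\[
\sum_{n\le l<N}\vartheta^l\,d(s_{l+1},s_{l+1}')^\zeta+\vartheta^N
\lesssim d(s,s')^\zeta\sum_{l\ge n}(\vartheta m^{-\zeta})^{l-n}\lesssim d(s,s')^\zeta .
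\]
So the derivative of the bi-Lipschitz map $H_n$ agrees almost everywhere with a positive $\zeta$-H\"older function. Hence $H$ is a $C^{1+\zeta}$ diffeomorphism on an interval. Since $g_1,g_2\in C^{1+\gamma}$, the relation $H\circ g_2=g_1\circ H$ extends this to the whole circle. This proves the lower bound on $\kappa(H)$.

If $\vartheta\le\sigma$, then $\vartheta\le m^\gamma$ by \eqref{gamma}, and the lower bound equals $\kappa(R)$. Theorem~\ref{T2} gives the opposite inequality.
\end{proof}

\begin{rem}\label{G}
Conjecture 2.5 of \cite{OP} also concerns $G=g_1\circ g_2^{-1}$, which depends on where the origins of the two circles are placed. Replacing $V_1$ by $V_1(\cdot-t)$ gives a map $G_t\in C^{1+\gamma}$. We claim that $\kappa(G_t)=\kappa(R)$ for almost every $t$.

Put $v_i=\log g_i'$, and let $\gamma<\zeta<1$. If $G_t\in C^{1+\zeta}$, then $v_1(\cdot-t)-v_2\in C^\zeta$. The set of $t$ for which this function has norm at most a given constant is closed. Suppose it has positive measure. By Steinhaus's theorem, $v_1(\cdot-u)-v_1$ is then bounded in $C^\zeta$ for all small $u$. Averaging over $u$ against a smooth kernel gives $v_1\in C^\zeta$, contrary to Lemma~\ref{upper}. A countable union over $\zeta$ and the constant proves the claim.
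\end{rem}

\section{Discussion and conclusion}\label{sec:discussion}

\subsection{The exponents and the scaling factors}

With $\eta\approx3.04996$, Theorem~\ref{T1} gives $1<\kappa(R)<1.976$ from the value of $\alpha\beta$ alone. The value $\kappa(h^{-1})=0.92\pm0.01$ reported in \cite{OP} for the standard map turns, through \eqref{law}, into $\kappa(R)=1.81\pm0.03$. This agrees with the direct measurements $\kappa(R)=1.83\pm0.09$ and $\kappa(H)=1.80\pm0.15$ there. No two of the six functions $V$ in \cite{OP} are proportional up to translation, so Theorem~\ref{T2} covers all thirty big conjugacies of that paper.

Olvera and Petrov derived two upper bounds from the three-step scaling factors $\alpha_3\approx-4.84581$ and $\beta_3\approx-16.8597$:
\[
\kappa(h^{-1})\le\frac{3\log(1/\sigma)}{\log|\alpha_3|}\approx0.91478,\qquad
\kappa(R)\le\frac{\log|\beta_3|}{\log|\alpha_3|}\approx1.7901 .
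\]
Their data suggested that both are attained. Area scales in the same way at every point, which means $|\alpha_3\beta_3|=|\alpha\beta|^3$; the published values give $81.70$ on each side. With this identity, \eqref{law} carries the first bound into the second, so one is attained exactly when the other is. The word $0\dots0$ gives $M\ge|\alpha|^{-1}$, which is their bound $\kappa(h)\le0.7212$.

The condition $\vartheta\le\sigma=0.618\ldots$ is consistent with the numerical spectrum at MacKay's fixed point. The leading stable eigenvalue not due to a change of coordinates is reported to be about $-0.61$ \cite{M93}. The change generated by the Hamiltonian $x^iy^j$ has an eigenvalue of modulus $|\alpha|^{1-i}|\beta|^{1-j}$. This exceeds $\sigma$ only if $j\le1$, and such changes are allowed in the chart $\Phi$. We offer this as evidence for the condition, not as a proof of it.

\subsection{The singular measures}

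Under the hypotheses of Theorem~\ref{T3}, $H$ is a diffeomorphism that carries one invariant measure to the other. It maps each set of points with a given local dimension onto the corresponding set. So the singularity spectra of the two measures coincide, as the computations in \cite{HKSY} suggest for their dimension. This also gives a precise meaning to the observation in \cite{OP} that the singularities are arranged in the same way for different maps.

In the formalism of \cite{HJKPS}, Theorem~\ref{T1}(iv) gives one generalized dimension exactly: $D(\eta)=2/(\eta-1)$. The sum in (iv) is a finite-scale version of the integral that governs the elasticity of an incommensurate chain. MacKay \cite{M91} studied the scaling of that quantity near breakup by heuristic renormalization arguments.

\subsection{Conclusion}

For circles attracted to one critical fixed point at a rate at most $\sigma$, the five exponents measured in \cite{OP} reduce to the two universal numbers $m$ and $M$. Apart from the case where $H$ is a rotation,
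\[
\kappa(h)=\frac{\log M}{\log\sigma},\qquad \kappa(h^{-1})=\frac{\log\sigma}{\log m},\qquad
\kappa(R)=\kappa(g)=\kappa(H)=\eta\,\kappa(h^{-1})-1 .
\]

Three points are not settled here. First, we have not verified Definition~\ref{attr} for the standard map or any other particular critical map, nor shown that it holds for an open set of families. Second, we have not identified the extremal words in \eqref{mM}, so the values $0.7211$, $0.9148$ and $1.7901$ remain conjectural. Third, for $G$ we have treated almost every choice of origins, but not every choice.

\end{document}
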